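\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{Closed orientable manifolds of dimension at least five admit two Smale--Williams solenoids as non-wandering sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which closed manifolds carry a diffeomorphism whose basic sets are all expanding attractors or contracting repellers? For the solenoids derived from expanding maps of manifolds, strong topological restrictions are known. For Williams' solenoids we show that there are none among connected orientable manifolds of dimension at least five: each has an $\Omega$-stable diffeomorphism whose non-wandering set is one expanding attractor and one contracting repeller.
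\end{abstract}

\section{Introduction}
\label{s:1}

Smale \cite{S} obtained hyperbolic attractors by thickening expanding maps of closed manifolds. These are called Smale solenoids, or DE attractors. Williams \cite{W} replaced the manifolds by branched manifolds, and was led to the following class.

\begin{definition}
A transitive hyperbolic attractor of a diffeomorphism $f$ is an {\em expanding attractor} if its topological dimension equals the dimension of its unstable manifolds. A {\em contracting repeller} is an expanding attractor of $f^{-1}$. We call both {\em Smale--Williams solenoids}.
\end{definition}

\begin{theorem}
\label{t:1}
Let $M$ be a closed connected orientable smooth manifold of dimension $n\ge5$. There is a $C^\infty$ diffeomorphism $f:M\to M$, isotopic to the identity, whose non-wandering set is
$$\Omega(f)=\Lambda_+\cup\Lambda_-,$$
where $\Lambda_+$ is an expanding attractor of dimension $\lfloor n/2\rfloor$ and $\Lambda_-$ is a contracting repeller of dimension $\lfloor (n-1)/2\rfloor$.
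\end{theorem}

\begin{corollary}
The diffeomorphism $f$ constructed for Theorem \ref{t:1} is $\Omega$-stable. The inclusion into $M$ of the basin of $\Lambda_\pm$ is $(\dim\Lambda_\pm)$-connected. In particular both basins are simply connected when $M$ is.
\end{corollary}

The proof needs both solenoids to have codimension at least three, so it says nothing about $n\le4$. We do not treat non-orientable manifolds, and we do not claim structural stability.

\subsection*{Motivations of the results}

\subsubsection*{From Morse theory}
By Reeb's theorem, a gradient system with just one sink and one source lives on a sphere. Jiang, Ni and Wang \cite{JNW} found an analogue for solenoids: a closed orientable 3-manifold has a diffeomorphism with $\Omega(f)$ a finite union of Smale solenoids exactly when it is a lens space other than $S^2\times S^1$. Ding, Pan, Wang and Yao \cite{DPWY} proved in all dimensions that if $\Omega(f)$ consists of oriented DE attractors and repellers, then $M$ is a rational homology sphere and the solenoids have codimension two. Theorem \ref{t:1} shows that no theorem of this kind holds for Williams' class when $n\ge5$.

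\subsubsection*{From the realization of basic sets}
It is asked in \cite{JNW} which manifolds admit a diffeomorphism with all basic sets of a single type, and it is suggested there that Smale--Williams solenoids should give many more 3-manifolds. Three-dimensional examples are due to Gibbons \cite{Gi}, Ma and Yu \cite{MY}, and Wang and Zhang \cite{WZ}.

In higher dimensions, Farrell and Jones \cite{FJ} constructed new expanding attractors, without prescribing the ambient manifold. Ding, Liu, Wang and Yao \cite{DLWY} realized toric DE attractors in Euclidean space in codimension two. Medvedev and Zhuzhoma \cite{MZ} placed expanding attractors of each dimension up to $\lfloor n/2\rfloor$ in every closed $n$-manifold. These realizations are local, and leave other recurrence in the rest of the manifold. As far as we know, Theorem \ref{t:1} is new even for spheres.

\subsubsection*{From the flexibility of embeddings}
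Smale \cite{S2} fitted a diffeomorphism to a handle decomposition and obtained a zero-dimensional $\Omega(f)$. We have to make the images of the handles transverse to a stable foliation as well. Gromov's theorem on directed embeddings \cite{Gr} does this up to simple defects, which we call pleats. Our way of producing pleats and cutting them up follows ideas of Po\'enaru \cite{P} and of Eliashberg and Mishachev \cite{EM2}. A pleat is removed by throwing it over an extra handle, as in Alexander's braiding trick \cite{A}. The extra handles have pleated images themselves, and the main point is that finitely many handles can absorb all the pleats, their own included. Finally the attractor and the repeller are matched by passing their spines through each other. The prototype of this move is the isotopy of two cores in \cite[Lemma 3]{JNW}.

\subsection*{The structure of the paper}
Section \ref{s:2} collects standard facts. Section \ref{s:3} introduces foliated domains and pleats. In Section \ref{s:4} a toric solenoid is enlarged, handle by handle, to a hyperbolic attracting set whose trapping region is half of $M$. In Section \ref{s:5} this set is made transitive, with much freedom in the homotopy class. That freedom is used in Section \ref{s:6} to join the two halves and prove Theorem \ref{t:1}. Section \ref{s:7} proves the Corollary.

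\section{Notions and facts in dynamics and in differential topology}
\label{s:2}

Fix an orientation and a Riemannian metric on $M$. Until Section \ref{s:6}, $k$ is either of the two dimensions in Theorem \ref{t:1}, and $c=n-k$. Thus
$$2\le k\le c,\qquad c\ge3 .$$
Isotopies of submanifolds are always extended to $M$, and corners are rounded when necessary.

\subsection*{From dynamics}
A reference for this part is \cite{Sh}.

{\sc Trapping regions.} Let $H$ be compact with $f(H)\subset\Int H$. Suppose that $Df$ preserves a subbundle $F$ over $H$, and that an iterate contracts $F$ and expands $TM/F$. Then $\bigcap_{j\ge0} f^j(H)$ is hyperbolic with stable bundle $F$. It contains $\Omega(f)\cap H$, which is a finite union of basic sets, at least one of them an attractor. An attractor contains the unstable manifolds of its points. Locally it is the product of an unstable disc with its intersection with a stable disc.

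{\sc $\Omega$-Stability Theorem.} If $\Omega(f)$ is hyperbolic, has dense periodic points and has no cycles of basic sets, then $f$ is $\Omega$-stable.

\subsection*{From differential topology}
General position, uniqueness of discs and of tubular neighborhoods, and the reordering of handles are used freely; see \cite{K}.

{\sc Frames.} The Stiefel manifold $V_c(\R^n)$ is $(k-1)$-connected, and $G=\pi_k(V_c(\R^n))$ is cyclic. Write $1$ for a generator. The inclusion $V_{c-1}(\R^{n-1})\to V_c(\R^n)$ is an isomorphism on $\pi_j$ for $j\le k$. A {\em framing} of a submanifold is a trivialization of its normal bundle. It orients the submanifold.

{\sc Directed Embedding Theorem.} (Gromov; see \cite[4.4.1]{EM1} and \cite[\S2.2]{EM2}.) Let $V\subset W$ be a compact submanifold of positive codimension, and let $P\subset V$ be a subpolyhedron of positive codimension. Let $\tau_s$ be a homotopy of plane fields along $V$ with $\tau_0=TV$. Then there is a $C^0$-small isotopy of $V$ whose tangent planes near $P$ are arbitrarily close to $\tau_s$. The theorem holds relative to a closed set near which $\tau_s$ is constant, and it holds with parameters.

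We use it as follows. Suppose that the normal bundle of $V$ is identified with a plane field $\xi$ of $W$, and that the resulting monomorphism $\xi|V\to TW$ is homotopic to the inclusion. Rotate $TV$ along with this homotopy. Then $V$ becomes transverse to $\xi$ near $P$, and the identification becomes homotopic to the natural projection.

{\sc Trivial handles.} A $k$-handle attached to a domain $H\subset M$ is {\em trivial} if its core and a disc in $\partial H$ bound a $(k+1)$-disc outside $\Int H$, the {\em cancelling disc}. An orientation of the core orients this disc. Trivial handles attached at the same time are required to have disjoint cancelling discs. If $\partial H$ is connected, such a family with oriented cores is determined up to isotopy by its cardinality.

Let $M=H\cup H'$ be a splitting along a connected hypersurface, and put $l=n-1-k$. Attach $J$ trivial $k$-handles to $H$ and $J$ trivial $l$-handles to $H'$. After an isotopy of each, the new domains again split $M$. The handles then come in pairs forming Hopf links, and the cancelling disc of each is a cocore of its partner. If the cores are oriented, all the linking numbers can be made $+1$. We call this a {\em stabilization}.

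For $1\le p\le c$ let $T^p\subset(\R^2)^p\times\R^{c-p}$ be a product of round circles. We regard it as lying in $D^{p+c}$, with its obvious tubular neighborhood $T^p\times D^c$. Part (a) below is an easy case of the realization problem of \cite{DLWY}.

\begin{lemma}
\label{l:torus}
{\rm(a)} For each odd $N>1$, the inclusion of $T^p\times D^c$ is isotopic in $D^{p+c}$ to a self-embedding of the form
\begin{equation}
(\theta,z)\mapsto(N\theta,\ \beta(\theta)+\varepsilon z).\tag{1}
\end{equation}
{\rm(b)} $D^{p+c}$ is obtained from $T^p\times D^c$ by attaching handles of index $2,\dots,p+1$.
\end{lemma}

\begin{proof}
Single out one circle factor. It lies in the first factor of $(\R^2\times D^{c-1})\times T^{p-1}$, which has dimension $c+1\ge4$. There it is isotopic to a closed $N$-string braid. The framings agree because $N$ is odd and $\pi_1SO(c)=\pi_1SO(c+1)=\Z/2$. Composing these isotopies over all the circles gives (a). Filling the circle by a disc attaches handles of index $2,\dots,p+1$ and gives a tubular neighborhood of $T^{p-1}$. So (b) follows by induction.
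\end{proof}

\section{Foliated domains and pleats}
\label{s:3}

\subsection*{Thin domains}
Let $F$ be a foliation of codimension $k$ on an open subset of $M$. The word {\em transverse} will mean transverse to $F$, unless we say otherwise. An isotopy is {\em leafwise} if it keeps each point in its leaf. Such an isotopy preserves transversality.

A {\em box} is an embedded $X\times D^c$, where the {\em base} $X$ is a compact $k$-manifold and the {\em plaques} $x\times D^c$ lie in leaves. A {\em curtain} is an embedded $D^k\times[0,1]$ whose arcs $x\times[0,1]$ lie in leaves and whose discs $D^k\times s$ are transverse. A {\em leaf of} a subset $H$ is a component of the intersection of $H$ with a leaf of $F$. A {\em chimney} of a domain $H$ is a box
$$B\times[0,1]\times[-1,3]\times D^{c-2},\qquad\text{with coordinates }(x,t,r,w),$$
whose base $B$ is a disc and which meets $H$ in $\{r\le1\}$. A family of chimneys is {\em complete} if their interiors meet every leaf of $\Int H$.

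\begin{definition}
A {\em thin domain} is a compact connected $n$-dimensional submanifold $H\subset M$, with a foliation $F$ near $H$ and a field $e=(e_1,\dots,e_c)$ of frames of $F$, such that:
\begin{enumerate}
\item[(T1)] The leaves of $H$ are compact and contractible, and their intrinsic diameters are bounded.
\item[(T2)] $F$ is tangent to $\partial H$ along a closed, possibly empty, submanifold of dimension $k-1$. There is a finite complete family of chimneys.
\item[(T3)] $H$ is a handlebody with handles of index at most $k$. Its $k$-handles, called {\em sites}, are boxes whose plaques are leaves of $H$.
\end{enumerate}
\end{definition}

The first example is $T^k\times D^c$. Condition (T1) has two consequences.

(i) Holonomy along a path in a leaf of $H$ depends only on the end points, and has uniformly bounded derivative. As in Reeb stability, a small transversal meets each leaf of $H$ at most once.

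(ii) Let $\Gamma$ be a leaf of $\Int H$. By Alexander duality, a compact subset of $\Gamma$ with contractible components does not separate $\Gamma$. This applies to the intersection of $\Gamma$ with the image of $H$ under a foliation preserving embedding into $\Int H$, also when disjoint chimneys are added to $H$. The complement stays connected if we further remove disjoint smooth discs, plaques of chimneys, and a closed set of dimension at most one. Here we use $c\ge3$.

We identify bases by holonomy in the leaves of $H$, and so speak of a curtain lying {\em over} a disc in the base of a box.

\begin{lemma}
\label{l:curtain}
Let $X$ be a finite disjoint union of bases of boxes in a thin domain $H$. Consider a class of curtains in $H$ over discs in $X$, closed under restriction to smaller discs. Suppose that over some neighborhood of any point of $X$ there is a curtain of the class which misses any given finitely many others. Then finitely many disjoint curtains of the class have bases whose interiors cover $X$.
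\end{lemma}

\begin{proof}
It suffices to cover a polyhedron $P\subset X$ whose neighborhood meets each leaf at most once, while avoiding finitely many given curtains. We use induction on $\dim P$. Triangulate $P$ so finely that a curtain avoiding the given ones exists over a neighborhood of each top simplex. Add these curtains to the given ones, and cover the lower skeleton by induction. Then restrict the added curtains to disjoint discs around the parts of the top simplices not yet covered. They now lie in different leaves of $H$, so they are disjoint.
\end{proof}

Apply this to short curtains ending on $\partial H$, and thicken them. We see that there are complete families of {\em disjoint} chimneys, as small as we wish, which miss any given compact transverse $k$-manifolds.

A framed $k$-manifold $Y$ is {\em positive} where it is transverse and its framing is the projection of $e$. We allow framings to be changed by homotopy. Suppose that $Y$ is compact and connected, lies where $e$ is defined, and is positive near its non-empty boundary. There is then a single obstruction
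$$o(Y)\in H^k(Y,\partial Y;G)=G$$
to deforming its framing into $e$ through $c$-frames in $TM$, relative to $\partial Y$. It is additive, and is invariant under isotopy relative to $\partial Y$ within the domain of $e$.

A {\em core} is a compact framed $k$-manifold $D$ such that $D\cap H$ is a positive collar of $\partial D\subset\Int H$, and both $D$ and $F$ are transverse to $\partial H$ along $S=D\cap\partial H$.

\begin{lemma}
\label{l:core}
{\rm(a)} A compact framed $k$-manifold properly embedded in $M-\Int H$ becomes a core after an isotopy preserving $H$ and the addition of a collar.

{\rm(b)} The union of $H$ with a sufficiently thin tube around a core $D$, suitably smoothed, is a thin domain. On the tube the leaves are normal discs and $e$ is the framing of $D$.
\end{lemma}

\begin{proof}
(a) Since $2(k-1)<n-1$, the boundary $S$ can be moved off the tangency locus. Along $S$ write $F=F_\partial\oplus\R\mathbf n$, where $F_\partial$ is tangent to $\partial H$ and $\mathbf n$ points outward. The two framings identify $F$ with the normal bundle of $S$ in $\partial H$. Let $u$ correspond to $\mathbf n$, and thicken $S$ along $u$ to a band in $\partial H$. The normal bundle of this band is identified with $F_\partial$. Any two monomorphisms $F_\partial|S\to T\partial H$ are homotopic, since $\dim S=k-1$. So the Directed Embedding Theorem makes the band transverse to $F_\partial$. Now tilt the manifold so that it crosses $\partial H$ in the direction $\mathbf n-u$. It is then transverse, and $\mathbf n$ projects to $u$ in its normal bundle. So it is positive near $S$.

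(b) Choose a tubular neighborhood of $D$ whose fibers lie in leaves near $D\cap H$. Near $S$ there are coordinates $(y,x)\in S\times\R$ on $D$ and $z=(z_1,z')$ on the fibers in which $H=\{z_1\le0\}$ and $D=\{z=(x,0)\}$. There define the new domain by
$$m\big(z_1,\ |z-(x,0)|-\varepsilon\big)\le0,\qquad 2m(a,b)=a+b-\psi(a-b).$$
Here $\psi$ is smooth and even, $\psi(s)=|s|$ for $|s|\ge\varepsilon/10$, and $\psi''>0$ elsewhere.

Each slice of this domain, with $(y,x)$ fixed, retracts radially onto its intersection with the $z_1$-axis. Since $m$ is concave, the slice is either a half-space with a bump or the disjoint union of a half-space and a ball meeting $D$. The transition takes place at one value of $x$, with one tangency. So a new leaf is either a small ball around a point of $D$ or an old leaf with bumps that retract onto it, and the tangency locus gains a copy of $S$. Old chimneys missing $D$, together with finitely many on the tube, form a complete family. This gives (T1) and (T2).

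For (T3), shrink the old sites until their boundaries miss $S$, before choosing $\varepsilon$. Decompose each component of $D-\Int H$ into handles relative to $S$, with a small disc as its only $k$-handle.
\end{proof}

In (a), the homotopy of monomorphisms can be changed by any element of $\pi_k(V_{c-1}(\R^{n-1}))=G$. Apply this to a trivial handle in a small foliated ball around a point of $\partial H$. We get cores $D_+,D_-$ of trivial handles with $o(D_\pm)=\pm1$, measured with the old field $e$ on the ball. We call them {\em spare} cores.

\subsection*{Pleats}
Let $\Sigma$ be a compact $(k-1)$-manifold and $X$ a Riemannian $k$-manifold. A {\em pleat} is an isotopy $j_t:\Sigma\to \Int X$, $0\le t\le1$, of co-oriented hypersurfaces, whose normal speed $v$ is positive on $\partial(\Sigma\times[0,1])$. We identify it with its trace
$$\Pi=\{(j_t(y),t)\}\subset X\times[0,1],$$
and we allow increasing affine changes of $t$. The trace is transverse to the $t$-lines where $v\ne0$. The {\em ratio} of the pleat is $\max|v|$ divided by the minimum of $v$ on $\partial\Sigma\times[0,1]$. If $\Sigma$ is closed, the ratio is $1$.

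A $k$-manifold $Y$ is {\em pleated} if it is transverse outside finitely many disjoint boxes $X\times[0,1]\times D^{c-1}$, each of which it meets in a pleat $\Pi\times0$. It then has a {\em canonical framing}, the image of $e$ under the following isomorphism from $F$ to its normal bundle. Outside the pleats, and on the $D^{c-1}$-directions, use the projection. On a pleat, send $\partial_t$ to a normal of $\Pi$ in $X\times[0,1]$, on the side to which $\partial_t$ points where $v>0$. This normal is never a negative multiple of $\partial_t$, so a pleat has obstruction zero. Up to homotopy, canonical framings are preserved by leafwise isotopies, and by isotopies inside $X\times[0,1]$ that replace a pleat by smaller pleats and a part where $v>0$.

\begin{lemma}
\label{l:pleat}
If $o(Y)=0$, then an isotopy relative to $\partial Y$, supported near $Y$, makes $Y$ pleated and its framing canonical. All the pleats can be taken with $\Sigma=S^{k-1}$.
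\end{lemma}

\begin{proof}
Let $\nu$ be the framing. Choose an annulus $A=S^{k-1}\times[0,1]$ around a small disc in $\Int Y$. We apply the Directed Embedding Theorem three times.

First, $Y-\Int A$ can be compressed into any neighborhood of the union of $\partial Y$ and a $(k-1)$-complex. So we can make it positive. Then $o(A)=0$, and all further isotopies are fixed near $Y-\Int A$.

Second, thicken $A$ along $\nu_1$, and make the thickening transverse to the span of $e_2,\dots,e_c$. We may then assume that $\nu_c=e_c$.

Third, choose a function $t$ near $A$ which restricts to the second coordinate $s$ of $A$ and has $dt(e_c)=1$ along $A$. Its level sets $V_t$ are transverse to $F$. Subtract multiples of $e_c$ from the other $\nu_i$ and $e_i$ to make them tangent to the levels. These two $(c-1)$-frames are homotopic within the levels, relative to $\partial A$, because $o(A)=0$ and $\pi_k(V_{c-1}(\R^{n-1}))\to G$ is injective. Thicken each sphere $S_t=A\cap V_t$ to a band in $V_t$, in the direction $u=\partial_s-e_c$. The parametric theorem makes every band transverse to $F\cap V_t$, by an isotopy inside $V_t$. The annulus stays embedded because the levels are disjoint. Its framing is now $(e_1,\dots,e_{c-1},-u)$.

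For $t$ near $t_0$ there is a box, with the band at $t_0$ as base and with $t$ as a plaque coordinate, in which $A$ has the form $(j_t(y),t,z(y,t))$. A leafwise shear of the coordinates makes $z=0$. Co-orient $j_t$ by $u$. Then $v>0$ near $t=0,1$. Cut $[0,1]$ into short intervals. Near each cutting time move $S_t$ in its band by a small function of $t$ with large derivative, so that $v>0$ at that time. The slightly shortened intervals give the pleats. Since $\partial_t$ projects to $-vu$ in the normal bundle, the framing is canonical.
\end{proof}

Next we cut a pleat into small pleats of bounded shape. A {\em standard pleat} is a family of graphs $x=U(y,t)$ in $\R^{k-1}\times\R$, for $|y|\le2$ and $0\le t\le1$, with $v>0$ outside the interior of its {\em middle} $\{|y|\le\frac32,\ \frac14\le t\le\frac34\}$.

\begin{lemma}
\label{l:chop}
There is a constant $R_0=R_0(k)$ with the following property. For every $R\ge1$ there is a $C^\infty$-compact family $\mathcal P_R$ of standard pleats, whose middles have ratio at most $R_0$, such that the following holds.

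Let $\Pi$ be a pleat of ratio at most $R$, and let $\varepsilon>0$. For all small $h>0$ there is a $C^0$-small isotopy of $\Pi$, preserving $t$ and fixed near $\partial\Pi$, after which $v>0$ outside finitely many disjoint discs. Each disc, magnified by $1/h$ in normal coordinates on $X$, is $\varepsilon$-close in $C^1$ to a member of $\mathcal P_R$. The bound on $h$ and the fixed neighborhood of $\partial\Pi$ are uniform over compact families of $\Pi$.
\end{lemma}

\begin{proof}
Let $m_0=m_0(k)$ bound the size of a $1$-separated set in a nearly Euclidean $(k-1)$-ball of radius $5$, and put $\eta=1/(100m_0)$. Choose radial functions $\alpha,\beta$ with values in $[0,1]$. Let $\alpha=1$ on $|y|\le1$, with support in $|y|<\frac32$, and let $\beta=1$ on $|y|\le2$, with support in $|y|<3$. Let $\chi$ increase from $0$ to $1$, with $\chi'\le3$ supported in $(\frac14,\frac34)$. Put
$$U(y,t)=\eta t\beta(y)-\chi(t)\alpha(y).$$
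Let $\mathcal P_R$ consist of the graphs of
$$\kappa\Big(aU(y,t)+\sum_q a_qU(y-q,1)\Big),$$
with at most $m_0$ points $q$, where $|q|\le5$, $2\le a\le2R+4$ and $0\le a_q\le2R+4$. Choose $\kappa=\kappa(R)>0$ so that all slopes in $y$ are at most $1$. We have $|\partial_tU|\le3$, and $\partial_tU=\eta$ outside the interior of the middle. So the middles have ratio at most $R_0=5/\eta$, which does not depend on $R$.

Given $\Pi$, choose $v_0>0$ with $|v|\le Rv_0$ everywhere and $v\ge v_0$ on $\partial\Sigma\times[0,1]$. Leave short initial and final time intervals unchanged, and divide the rest into intervals $[t_0,t_1]$ of length $(1+o(1))\kappa h/v_0$. Magnify the metric by $1/h$. During one interval the hypersurfaces are normal graphs over $j_{t_0}(\Sigma)$, and they go from $0$ to $\kappa\omega$, where $\omega=v/v_0+o(1)$. The oscillation of $\omega$ on balls of bounded radius tends to zero with $h$.

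Take a maximal $1$-separated set in $j_{t_0}(\Sigma)$, and keep only its points $p$ with $\omega(p)\le\frac14$. These lie outside a fixed collar of $\partial\Sigma$. Let $U_p$ be $U$ centered at $p$, and put $a_p=2+2|\omega(p)|$. We claim that
\begin{equation}
\sum_p a_pU_p(\cdot,1)<\omega. \tag{2}
\end{equation}
If $\omega(y)\le\frac15$, some $p$ lies within distance $1$ of $y$. The sum is then at most $-a_p+(1+o(1))a_p/100$, which is less than $\omega(y)$. If $\omega(y)>\frac15$, the relevant $a_p$ are at most $\frac52$, and the sum is at most $\frac1{40}$. This proves (2).

Now go from $0$ to $\kappa\omega$ in a different way. Perform the motions $\kappa a_pU_p$ one after another, and then move forward to $\kappa\omega$, as (2) allows. Add a very small forward motion throughout, and smooth at the junction times. Outside the middles the speed is now positive. In the collar of $\partial\Sigma$ both the old and the new motions go forward, so we can interpolate between them. Linear interpolation of graphs gives the isotopy. All the estimates are uniform on compact families.
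\end{proof}

\section{Construction of attracting domains}
\label{s:4}

\begin{definition}
A {\em model} is a thin domain $(H,F,e)$ together with a diffeomorphism $f$ of $M$, isotopic to the identity, such that:
\begin{enumerate}
\item[(M1)] $f(H)\subset\Int H$, $f$ preserves $F$ near $H$, and $f_*e$ is homotopic to $e$ through frames of $F$.
\item[(M2)] Let $A_j$ be the map induced by $Df^j$ on $TM/F$. Uniformly on $H$, the norms $\|Df^j|F\|$ and $\|A_j^{-1}\|$ tend to zero, and $\|A_j\|\,\|A_j^{-1}\|$ is bounded.
\item[(M3)] $H$ contains a box $T^k\times D^c$ which contains a site and on which $f$ has the form (1). The basin of its solenoid is dense in $H$.
\end{enumerate}
\end{definition}

Lemma \ref{l:torus} gives a model in any ball, and a power of a model is a model. In a cocore $D^{n-i}$, let $T$ be the torus $T^{k-i}$ if $i<k$, and a pair of oppositely framed points if $i=k$. In both cases some reflection of $D^{n-i}$ preserves $T$ with its framing.

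\begin{proposition}
\label{p:1}
Let $H$ be the domain of a model, and let $1\le i\le k$. Suppose that $M$ is obtained from $H$ by attaching $i$-handles and then handles of higher index. Attach to $H$ a tube around $D^i\times T$ in each $i$-handle, and then any sufficiently large number of trivial $k$-handles. Up to isotopy the result is the domain of a model, and two of the trivial handles have the spare cores $D_\pm$.
\end{proposition}

The proof rests on the next lemma. A {\em parallel copy} of a core is a submanifold of its tubular neighborhood which projects onto the core by a covering map.

\begin{lemma}
\label{l:absorb}
Let $(H,F,e,f)$ be a model. After $f$ is replaced by a sufficiently high power, the following holds. Let $\C$ be the union of a complete family of disjoint, sufficiently small chimneys. Let $Y$ be a compact $k$-manifold missing $\C\cup f(\C)$. Suppose that $Y$ is pleated near $H$, that its pleats have closed $\Sigma$, and that their boxes lie in $\Int H-(\C\cup f(H\cup\C))$.

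Then for every large $J$ there are cores $D_1,\dots,D_J\subset\C$ of trivial handles, each a pleat with its canonical framing, and an isotopy of
$$Y\cup f(D_1)\cup\dots\cup f(D_J)$$
supported in $\Int(H\cup\C)-f(H)$. After the isotopy, the part of this manifold in $\Int(H\cup\C)$ consists of parallel copies of the $D_j$ and a transverse part lying in $\Int H$. Canonical framings are preserved.
\end{lemma}

\begin{proof}
{\sc Step 1. The constants.} Give the base of each small chimney Euclidean coordinates which agree with the metric of $TM/F$ up to a factor $2$. Give the bases of the pleats of $Y$ metrics with the same property along a section. By (i) and (M2) there is a constant $L$, independent of the power of $f$, with the following two properties. Every holonomy in $H$ from one of these bases to the base of a chimney has derivative $A$ with $\|A^{\pm1}\|\le L$. The composition of $f$ with a holonomy, as a map between bases of chimneys, has derivative $\lambda A$ with $\|A^{\pm1}\|\le L$, where $\lambda$ is the norm of the derivative of $f$ on $TM/F$.

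Put $R=L^2R_0$, and
$$\mathcal K=\{A\Pi:\ \Pi\in\mathcal P_R,\ A\in GL(k),\ \|A^{\pm1}\|\le L\}.$$
This family is compact, and the middles of its members have ratio at most $R$. By compactness there is $\varepsilon>0$ such that:

\smallskip
$(*)$ A hypersurface $\varepsilon$-close in $C^1$ to $\Pi\in\mathcal K$ can be moved slightly, relative to its boundary, so that it contains the middle of $\Pi$ and has $v>0$ elsewhere.

\smallskip
Apply Lemma \ref{l:chop} to the middles of the members of $\mathcal K$, with accuracy much smaller than $\varepsilon/L$. It holds for all $h$ below some $h_0$. Choose the power of $f$ so that $\lambda>1/h_0$ everywhere. The chimneys are to be so small that $f(H\cup\C)\subset\Int H-\C$, and that (M1) and the estimates above hold on them.

{\sc Step 2. Ribbons.} Call the following boxes {\em sources}: the half $r\ge0$ of each pleat box of $Y$, where $(r,w)$ are coordinates on $D^{c-1}$, and the image under $f$ of the part $r\ge2$ of each chimney. Give each source coordinates $(x,t,r,w)$ with $0\le r\le1$, and call $\{r=0,\ w=0\}$ its {\em floor}.

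Consider curtains which begin at constant $(t,w)$ on the top face of a source, and end at constant $(t,0)$ on the bottom face of a chimney, over the interior of its base. Apart from their ends they must miss $Y$, the pleat boxes, $\C$ and $f(H\cup\C)$. By completeness of $\C$ and by (ii), they satisfy the hypothesis of Lemma \ref{l:curtain}. Choose finitely many disjoint ones that cover the bases of the sources. Perturb them so that they begin at different values of $w$ and end at different values of $t$.

Widen the arcs of each curtain to narrow strips, and prolong these by straight strips to the floor of the source. We obtain {\em ribbons}, which are disjoint away from the floors. Each is a leafwise homotopy from the floor over a disc to a part of the set $\{r=-1,\ w=0\}$ in a chimney, and it changes $t$ by an increasing affine map. The ribbons are now fixed.

{\sc Step 3. The cores.} Let $\delta>0$ be small. Take the middles of the members of a fine finite net in $\mathcal K$, and scale them by $\delta$. In the base $B$ of each chimney, translate them to the points of a net of mesh much smaller than $\varepsilon\delta$. This net is taken in a fixed compact subset of $\Int B$ containing a neighborhood of the ends of the ribbons. We get pleats $\Pi_1,\dots,\Pi_J$, and by repeating one of them we can make $J$ any large number. Place them in the sets $B\times[0,1]$ at disjoint $t$-intervals.

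Let $D_j$ be the graph $r=\rho_j$, $w=0$ over $\Pi_j$. Here $\rho_j=0$ near $\partial\Pi_j$, and $\rho_j$ rises to $2$ across a collar. The collar is so thin that $v>0$ on it and the isotopies of Lemma \ref{l:chop} fix it. Then $D_j$ is the core of a trivial handle, whose cancelling disc lies under the graph. The manifold $Y\cup\bigcup f(D_j)$ meets each source only in its floor, and in $H$ it is transverse outside the floors.

{\sc Step 4. Cutting.} Inside the floors, cut the pleats of $Y$ by Lemma \ref{l:chop} with $h=\delta$. Cut each $\delta^{-1}\Pi_j$ with $h=1/\lambda$, where $\lambda$ is evaluated at a point of $D_j$, and transfer the result by $f$.

When $\delta$ is small, each small pleat so obtained lies over the interior of the base of a ribbon. There are finitely many maps from sources to chimneys along ribbons, and they do not depend on $\delta$. Hence on the scale of the small pleats they are as close to affine as we wish. By Step 1, each small pleat, read in the base of its chimney and magnified by $1/\delta$, is close to a translate of a member of $\mathcal K$. By $(*)$ we may assume that it is exactly one of the $\Pi_j$, up to an affine change of $t$.

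{\sc Step 5. Moving.} Choose disjoint neighborhoods of the small pleats in our manifold. Push each pleat along its ribbon, using a bump function on its neighborhood. Continue into the chimney along a curve in the $(r,w)$-coordinates, ending at $r=0$ and at a value of $w$ with $w_1>0$. Use a different value of $w$ for each pleat, and let the last part of the curve be parallel to the $r$-axis. The regions swept out are disjoint, because the neighborhoods are disjoint in the floors. So this is a leafwise isotopy.

Near its final value of $(r,w)$ each pleat is now alone. There we change $t$ leafwise until the pleat is $\Pi_j\times\{(0,w)\}$. Nothing lies above it, so we can raise it by $\rho_j$. It becomes a translate of $D_j$ in the $w$-direction. All these moves are leafwise, so the rest of the manifold stays transverse and canonical framings are preserved.
\end{proof}

The proof gives two additions, needed in Section \ref{s:5}.

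(a) $Y$ may also meet the chimneys in {\em flat sheets} $B\times\{(\frac12,0,w)\}$ with $w_1<0$. In the chimneys, the isotopy is fixed near these values of $w$.

(b) Let $Z$ be a compact set missing $\C$, $f(\C)$ and the pleat boxes. Suppose that $Z$ is the union of a box in $\Int H-f(H)$ and a set meeting the leaves in dimension at most one. Then the ribbons can be chosen to miss $Z$, and the isotopy is fixed near $Z$. Inside this box $Y$ need not be transverse.

\begin{proof}[Proof of Proposition \ref{p:1}]
Replace $f$ by the power given by Lemma \ref{l:absorb}. By Lemma \ref{l:core} we can move the $i$-handles, and prolong them slightly into $H$, so that the manifolds $D^i\times T$ are cores. Add two spare cores away from the handles. Let $D$ be the union of all these cores. We change $f$ by isotopies fixed near $H$, and call the result $g$.

{\sc Step 1. Fitting.} This step follows Smale \cite{S2}. Make the images of the discs $D^i\times0$ miss the cocores of the higher handles and cross those of the $i$-handles transversely. Then push away from the cocores. After contracting the handles towards their central discs, we may assume that $g(D)\subset\Int H$ except over finitely many discs in the factors $D^i$. We take these to be round of radius $1/N$, with $N$ odd. Over each of them $g$ is the product of a similarity onto the factor $D^i$ of a prolonged handle and an embedding of one cocore into the other.

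Several small copies of $T$, possibly reflected, now lie in disjoint balls of a cocore. If $i=k$, move each point close to the point of $T$ with the same sign of framing. If $i<k$, then $c>k-i$, so the tori can be moved to translates of $T$ in the last coordinate. Apply Lemma \ref{l:torus}(a) to each in its own slab. These isotopies are cut off inside $H$.

Call a piece of $D$ mapped onto a parallel copy of a core a {\em hole}. On each hole so far, $g$ preserves the framings and covers a local similarity of ratio $N$.

{\sc Step 2. Pleating.} The image of the rest of $D$ lies in $\Int H$. Let $Y_0$ be a component of it. By (M1) and Step 1 it is positive near its boundary and near $f(H)$. Pull discs of $Y_0$ into the balls containing the spare cores, and across the cancelling discs, so that they become parallel copies of $D_+$ or $D_-$. These are new holes. Each changes the obstruction of the remaining part by $\mp1$, so we can make that obstruction zero. Then make the remaining part pleated by Lemma \ref{l:pleat}.

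{\sc Step 3. Absorbing.} Choose small chimneys which miss $D$, $g(D)$ and the pleat boxes, and on which $g=f$. Apply Lemma \ref{l:absorb} to $Y=g(D)$, and add the new cores to $D$. Extend $F$ and $e$ over tubes around all the cores. Now $g(D)$ is transverse and has the framing given by $e$. Outside the holes $g$ maps $D$ into $\Int H$.

{\sc Step 4. Hyperbolicity.} Identify each core which is a disc with the unit disc. Its holes are mapped diffeomorphically onto copies of disc cores. Reparametrize it by an isotopy fixed near $H$, so that on each hole $g$ covers an expanding similarity. By uniqueness of tubular neighborhoods, make $g$ preserve the foliation near $D$.

Form the thin domain $H^+$ of Lemma \ref{l:core}(b), with the smoothing done in the region where $g=f$. Contract the parallel copies leafwise until they lie in $\Int H^+$. Precompose $g$ with a leafwise contraction of the tubes which is the identity near $H$ and is strong outside a small neighborhood of $H$. The result $f^+$ satisfies (M1), and it contracts the leaves over the holes.

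An orbit in $H^+$ may spend some time among the holes leading to cores with torus factors, then some time among the holes of disc cores, and afterwards it stays in $H$. Within the first two periods the transverse derivative is an expanding similarity, and there are at most two steps of transition. So (M2) holds. The points of $D$ which stay in holes forever form a nowhere dense set, so (M3) holds.
\end{proof}

\section{Construction of transitive attractors}
\label{s:5}

Let $(H,F,e,f)$ be a model such that $M$ is obtained from $H$ by attaching handles of index greater than $k$. Then $\pi_1H=\pi_1M$; call this group $\pi$. Passing to universal covers, put
$$P(H)=\pi_{k+1}(M,H)=H_{k+1}(\widetilde M,\widetilde H).$$
This $\Z[\pi]$-module is generated by the $(k+1)$-handles. The obstruction to extending $e$ from the boundary of a disc over the disc is a $\pi$-invariant homomorphism
$$o:P(H)\to G.$$
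Its kernel is a finitely generated module, because $\pi$ is finitely generated and $G$ is cyclic.

The $k$-cells of the spine of $H$ are the central discs of the sites, oriented by $e$. Suppose that an isotopy of a copy of the spine begins and ends in $H$ and keeps the $(k-1)$-skeleton in $H$. Then each lifted $k$-cell {\em sweeps out} a class in $P(H)$.

Fix a finite symmetric generating set $\mathcal S$ of $\pi$ containing $1$. A subset of $\pi$ is {\em connected} if it is connected by steps $\gamma\mapsto\gamma s$ with $s\in\mathcal S$. Let $\Z_+[\pi]$ be the set of elements with non-negative coefficients.

\begin{proposition}
\label{p:2}
For every large $J$ there is a model $(H^+,f^+)$, with $H^+$ obtained from $H$ by attaching $J$ trivial $k$-handles, and there are finitely many classes $x_\alpha\in P(H^+)$, with the following properties.

{\rm(a)} The cancelling discs $b_j$ have $o(b_j)=0$. The $x_\alpha$ generate $\ker o$, and $\sum x_\alpha=\sum n_jb_j$ with $n_j\in\Z_+[\pi]$.

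{\rm(b)} The $k$-cells $\sigma$ have lifts for which the following holds. Let $\mu_{\sigma\alpha}\in\Z_+[\pi]$ be non-zero, and suppose that for each $\sigma$ the union of their supports is connected and contains $1$. Then there is an isotopy from $f^+$ to a diffeomorphism $g$ in which $\sigma$ sweeps out $\sum_\alpha\mu_{\sigma\alpha}x_\alpha$, such that $g(H^+)\subset\Int H^+$ and $\bigcap_j g^j(H^+)$ is an expanding attractor of dimension $k$.
\end{proposition}

\begin{proof}
Choose the power of $f$ and the chimneys $\C$ as in Lemma \ref{l:absorb}.

{\sc Step 1. A protected box.} Let $p$ be the fixed point of the toric solenoid over $\theta=0$, and let $\Gamma$ be its leaf in $\Int H$. Choose $q\in\Gamma$ outside $\C\cup f(H\cup\C)$. By (ii), join $q$ to $f(q)$ by an arc in $\Gamma$ missing $\C\cup f(\C)\cup f^2(H\cup\C)$.

Let $B_1\subset B_2\subset B_3\subset B_4$ be small round discs about $0\in T^k$, with coordinates scaled so that $B_i$ has radius $i$. Let $s_0$ be a section over $B_4$ through $q$. Since $f$ expands the base, $f(s_0)$ contains a section over $B_4$. Thicken the arc to a curtain $\Psi$ over $B_4$, from $s_0$ to this section. Let $Q=B_3\times D^c$ be a small box around $s_0$, and put
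$$Z=Q\cup\Psi\cup f^{-1}(\Psi).$$

{\sc Step 2. Bubbles.} List the class $0$, a finite set of generators of $\ker o\subset P(H)$, and their negatives. Represent them by disjoint embedded $(k+1)$-discs $E_\alpha$ which miss $f(H\cup\C)$ and have boundary spheres in $\Int H-\C$. Band sums of parallel copies of the cores of the $(k+1)$-handles will do. By general position, and by shrinking $B_4$ and $Q$, the spheres miss $Z$.

Push fingers from the spheres, in $\Int H-f(H\cup\C)$ and away from $\Psi\cup f^{-1}(\Psi)$, until each $\partial E_\alpha$ meets $Q\cup\C$ in exactly the following pieces.
\begin{itemize}
\item A {\em socket}. This is a face $B_1\times z_\alpha$ together with the graph of $z_\alpha+(1-|x|)a_\alpha$ over $\frac12\le|x|\le1$, where $z_\alpha+\frac12a_\alpha\in\partial D^c$. Near the corner, $E_\alpha$ lies between the face and the graph.
\item An {\em outlet} $B_3\times\{\text{point}\}$ for each $s\in\mathcal S$.
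\item For the class $0$ only, one flat sheet in each chimney.
\end{itemize}
Fix a lift $\widetilde Q$. Choose the fingers so that the lift of $E_\alpha$ representing our class has its socket in $\widetilde Q$ and its $s$-outlet in $s\widetilde Q$.

Call the disc $\Delta_\alpha=\partial E_\alpha-(\Int B_1\times z_\alpha)$ a {\em bubble}. Frame it by carrying the framing $e$ of the face across $E_\alpha$. We choose the fingers so that the outlets and flat sheets are positive. By definition $o(\Delta_\alpha)=\pm o(E_\alpha)=0$. So Lemma \ref{l:pleat} makes the rest of $\Delta_\alpha$ pleated. Apply Lemma \ref{l:absorb}, with its two additions, to the union of the spheres.

We need $J$ more bubbles. For each $j$ take a nearby parallel copy of the disc of class $0$, with its flat sheets displaced in the $w$-direction. In suitable linear coordinates on the base, $\Pi_j$ is a graph $x=U(y,t)$ over a rectangle. Tilt the flat sheet near $\Pi_j$ so that it is the graph of an increasing function of $t$ whose range contains that of $U$. Change this function so that it equals $U$ on the rectangle and still increases in $t$ elsewhere. Then raise $\Pi_j$ by $\rho_j$. The new bubble runs once more over $D_j$, and its class has changed by a translate of $b_j$.

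Finish as in Step 4 of Proposition \ref{p:1}, carrying the discs $E_\alpha$ along. We get a model $(H^+,f_1)$ with $f_1=f$ on $H$. All the bubbles are transverse and positive in $\Int H^+$, and the discs $E_\alpha$ miss $f_1(H^+)$. Because of the flat sheets and the additional bubbles,
\begin{equation}
\text{the bubbles together meet every leaf of }\Int H^+. \tag{3}
\end{equation}
The isotopies applied after $f$ fix $Z$, and those applied before $f$ are supported in $\C$. Hence
\begin{equation}
Q\cap f_1(H^+)=\emptyset,\qquad \Psi\cap f_1^2(H^+)=\emptyset. \tag{4}
\end{equation}

Let the $x_\alpha$ be the classes of all the discs. Filling in the cancelling discs gives a surjection $P(H^+)\to P(H)$ whose kernel is generated by the $b_j$. We have $o(b_j)=0$ because a pleat has obstruction zero. The $x_\alpha$ project to generators of $\ker o$, and their differences include a translate of each $b_j$. So they generate $\ker o\subset P(H^+)$. Their sum projects to zero, so it equals $\sum n_jb_j$. Here $n_j$ counts the passages of the bubbles over the lifts of $D_j$, all of which are positive. This proves (a).

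{\sc Step 3. Bringing the cells to $Q$.} By (M3) the stable manifold of $p$ is dense in $H^+$. It is a union of leaves, so it meets the inner half of each $k$-cell $\sigma$. Choose $m_1\ge2$ so that $f_1^{m_1}$ sends one such point of each cell into $\Gamma$. By (ii), join this image to $q$ by an arc in a leaf of $\Int H^+$ which meets $f_1^{m_1}(H^+)$ only in the image of the plaque of that point. Thicken it to a curtain $\Psi_\sigma$ from $f_1^{m_1}(\sigma)$ to $s_0$, over a small neighborhood of $0\in B_4$.

For large $j$ the base of $f_1^j(\Psi_\sigma)$ contains $B_4$. Put $f^+=f_1^{m_1+j}$. Over $B_4$ the curtains
$$f_1^j(\Psi_\sigma),\ f^{j-1}(\Psi),\ \dots,\ f(\Psi),\ \Psi$$
form a path of sections from a disc in $f^+(\sigma)$ to $s_0$. By (4), it meets $f^+(H^+)$ only in the plaques around that disc. It misses the spheres $\partial E_\alpha$, because $\Psi$ does and the other curtains lie in $f_1(H^+)$.

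Pull the disc along this path, with a cut-off over $B_4-B_3$, and then within $Q$ to a free sheet $B_3\times z_\sigma$. Treat the cells one after another by leafwise isotopies. Over $B_3$ the later ones do not disturb the earlier ones. Now the image of each cell is transverse and meets $Q$ in one horizontal sheet. Lift $\sigma$ so that this sheet lies in $\widetilde Q$.

{\sc Step 4. Inserting bubbles.} Take disjoint nearby parallel copies of the discs $E_\alpha$, displaced by constant vectors in $Q$. A bubble is inserted into a horizontal sheet $B_3\times z$ as follows. Choose an arc $\zeta:[1,2]\to D^c$ from $z_\alpha$ to $z$ which misses everything else. Replace the sheet over $B_2$ by the graph of $\zeta(|x|)$ over $B_2-\Int B_1$ together with $\Delta_\alpha$. After rounding, the result is transverse.

For each $\sigma$, assign $\mu_{\sigma\alpha}(\gamma)$ copies of $\Delta_\alpha$ to the element $\gamma\in\pi$. Join the copies assigned to $\gamma$ in a chain, inserting each into the $1$-outlet of the previous one. Join the chains along a spanning tree of the support, rooted at $1$, using the other outlets. Insert the root into $B_3\times z_\sigma$.

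We have formed the connected sum of the image of $\sigma$ with spheres bounding disjoint discs. The connecting bands are thickened arcs. Since $1+(k+1)<n$, the interiors of the discs can be moved off them. So the operation is realized by an isotopy of $M$, in which $\sigma$ sweeps out $\sum\mu_{\sigma\alpha}x_\alpha$. We obtain a diffeomorphism $g_1$ which equals $f^+$ on $H^+$ outside the inner halves of the sites, and which maps the $k$-cells to transverse discs in $\Int H^+$. Make it preserve the foliation near these cells.

{\sc Step 5. The attractor.} On each site $D^k\times D^c$ precompose $g_1$ with a map
$$(x,z)\mapsto(\rho(x),\ \epsilon(x)z)$$
which is the identity near $|x|=1$. Here $\rho$ is radial, maps a very small disc linearly onto the inner half, and contracts no vector by more than a factor $3$. We take $0<\epsilon\le1$, very small wherever $|\rho(x)|\le\frac23$. Call the result $g$.

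Then $g$ preserves the foliation and maps $H^+$ into its interior. It expands transversely and contracts the leaves. Over the small discs this follows from the choice of $\rho$ and $\epsilon$. Elsewhere it holds because $f^+$ is a high power of $f_1$, and the power required does not depend on the $\mu_{\sigma\alpha}$. So $\Lambda=\bigcap g^j(H^+)$ is hyperbolic.

Let $\Lambda_0\subset\Lambda$ be a basic set which is an attractor. If it missed all the sites it would be an attractor of $f^+$, hence the toric solenoid by (M3). But that solenoid meets a site. So $\Lambda_0$ meets a site. Its unstable manifolds are complete, transverse and contained in $H^+$, so one of them crosses every plaque of that site. By (3), $\Lambda_0=g(\Lambda_0)$ meets every leaf of $\Int H^+$. As the leaves are contracted, the basin of $\Lambda_0$ contains $H^+$. Therefore $\Lambda=\Lambda_0$.

Finally, for each $j$, a connected subset of $\Lambda$ inside a leaf lies in the image under $g^j$ of one leaf of $H^+$. By (T1) it is a point. So $\Lambda$ is locally the product of a $k$-disc and a totally disconnected compact set, and has dimension $k$.
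\end{proof}

\section{Proof of Theorem \ref{t:1}}
\label{s:6}

From now on $k=\lfloor n/2\rfloor$ and $l=n-1-k$. Primes denote the objects of the preceding sections built with $l$ in place of $k$.

\subsection*{Two models that split $M$}
Take a handle decomposition of $M$ with one $0$-handle and one $n$-handle. Let $W$ be the union of the handles of index at most $k$. Its complement $W'$ consists of dual handles of index at most $l$.

Start with the toric model $H$ in the $0$-handle. By Lemma \ref{l:torus}(b), $W$ is obtained from $H$ by attaching handles of index $1,\dots,k+1$. Apply Proposition \ref{p:1} for $i=1,\dots,k-1$. By Lemma \ref{l:torus}(b) again, each application replaces the $i$-handles of $W-H$ by handles of index between $i+2$ and $k+1$. At the end only the indices $k$ and $k+1$ remain. Do the same in $W'$.

The region between the two domains now has only handles of index $k$ and $k+1$. Regard the latter as $l$-handles on the second domain, and apply Proposition \ref{p:1} once more on each side, with $i=k$ and $i=l$. The second of two parallel handles is trivial. So the new domains are obtained from the two sides of a splitting of $M$ by successively attaching trivial handles. Make their numbers equal, and attach the spare handles last. After conjugating each model by an isotopy, the two domains form a stabilization of that splitting, in which the spare handles are paired with each other.

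Apply Proposition \ref{p:2} to both models with the same $J$, and stabilize again. Rename the results $(H,f)$ and $(H',f')$. Thus $M=H\cup H'$. Let $K$ and $K'$ be the spines, and let $\sigma$ and $\sigma'$ run over the lifts of their top cells.

In linking numbers the $k$-dimensional object comes first. Orient the cocores $E_{\sigma'}$ and $E_\sigma$ so that their boundaries link $\sigma'$ and $\sigma$ positively. The $E_{\sigma'}$ generate $P(H)$, and the $E_\sigma$ generate $P(H')$. In a stabilizing pair with linking number $+1$, each oriented cocore is the oriented cancelling disc of its partner. This gives two facts, which also hold with the sides exchanged.

(A) $\sum x_\alpha$ is a non-negative combination of the $E_{\sigma'}$. This is Proposition \ref{p:2}(a).

(B) $o$ takes the values $1$ and $-1$ on two of the $E_{\sigma'}$. Indeed, this holds for the cancelling discs of the spare handles. The last stabilization changes the classes of cocores only by combinations of the $b_j$, on which $o$ vanishes.

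\subsection*{Crossing matrices}
Let $\mathcal G$ be the set of diffeomorphisms $g$ with $g(K)\cap K'=\emptyset$. Since $k+l=n-1$, a generic isotopy $g_t$ from the identity to an element of $\mathcal G$ leaves $\mathcal G$ at finitely many moments. At each of them a $k$-cell crosses an $l$-cell. Lift the isotopy to $\widetilde M$, and count each crossing by the change in the local linking number. We get a $\pi$-invariant {\em crossing matrix} $a(\sigma,\sigma')$.

Its row $\sum_{\sigma'}a(\sigma,\sigma')E_{\sigma'}$ represents the class in $P(H)$ swept out by $\sigma$. Its column $\sum_\sigma a(\sigma,\sigma')E_\sigma$ represents the class in $P(H')$ swept out by $\sigma'$ under $g_t^{-1}$.

Insert into the isotopy a loop which carries a small piece of a $(k-1)$-cell around $\sigma'$. This adds the coboundary of that cell, with either sign, to the column $\sigma'$. In the same way we can add coboundaries of $(l-1)$-cells to rows. These are exactly the relations among the $E_{\sigma'}$ in $P(H)$. So the rows can be changed to any chains in the same classes, and the same is true of the columns.

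\begin{lemma}
\label{l:kernel}
Some isotopy from the identity to $f$ has a crossing matrix $a$ with all rows in $\ker o$. Some isotopy from the identity to $f'^{-1}$ has a crossing matrix $a'$ with all columns in $\ker o'$.
\end{lemma}

\begin{proof}
Extend $e$ over $M-K'$. Along the $(k-1)$-skeleton of $K$, the fields $g_t^*e$ form a homotopy from $e$ to $f^*e$. The obstruction to extending it over $\sigma$ is, up to a fixed sign, the value of $o$ on the row $\sigma$. This cochain represents the difference class of $e$ and $f^*e$ in $H^k(K;G)$, which vanishes by (M1). So it is a coboundary. We remove it by adding a coboundary to a column $\sigma'$ with $o(E_{\sigma'})=1$, which exists by (B). The second statement is symmetric.
\end{proof}

\begin{lemma}
\label{l:match}
Diffeomorphisms $g$ and $g'$ as in Proposition \ref{p:2}(b) can be chosen so that $g$ and $g'^{-1}$ are joined to the identity by isotopies with the same crossing matrix.
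\end{lemma}

\begin{proof}
By (B) there is a finite non-negative combination of the $E_{\sigma'}$ which involves every orbit of cells and lies in $\ker o$. Its class is a $\Z[\pi]$-combination of the $x_\alpha$. Let $\mathbf B_r\in\Z_+[\pi]$ be the sum of the elements of word length at most $r$. Add a large multiple of $\mathbf B_r\sum x_\alpha$, with $r$ large. By (A) we obtain a non-negative chain $v'$, involving every orbit, whose class is $\sum\lambda_\alpha x_\alpha$. Here each $\lambda_\alpha\in\Z_+[\pi]$ has the ball of radius $r$ as its support. Construct a chain $v$ in the $E_\sigma$ in the same way.

For positive integers $N$ and $R$ consider the invariant matrix
$$\mathbf T=N\sum_{\gamma\in\pi}\gamma v\otimes\gamma\mathbf B_Rv'=N\sum_{\gamma\in\pi}\gamma\mathbf B_Rv\otimes\gamma v'.$$
The two expressions agree because the ball is symmetric. For each of the finitely many lifts $\sigma$ chosen in Proposition \ref{p:2}, the row of $\mathbf T$ is $N\beta_\sigma\mathbf B_Rv'$, where $\beta_\sigma\in\Z_+[\pi]$ is non-zero and independent of $N$ and $R$. By Lemma \ref{l:kernel} the row of $a$ has a class $\sum\kappa_{\sigma\alpha}x_\alpha$ with $\kappa_{\sigma\alpha}\in\Z[\pi]$. Put
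$$\mu_{\sigma\alpha}=N\beta_\sigma\mathbf B_R\lambda_\alpha-\kappa_{\sigma\alpha}.$$
The support of the first term is a union of left translates of the ball of radius $R+r$. For large $R$ each translate contains $1$ and the support of $\kappa_{\sigma\alpha}$. Then for large $N$ the element $\mu_{\sigma\alpha}$ is non-negative and has this same connected support.

Proposition \ref{p:2}(b) now gives $g$, joined to the identity by an isotopy whose rows have the classes of the rows of $\mathbf T$. After adjusting the rows, its matrix is $\mathbf T$. For large $R$ and $N$ the same argument applies to the columns of $\mathbf T-a'$, and gives $g'$.
\end{proof}

\begin{lemma}
\label{l:finger}
The diffeomorphisms $g$ and $g'^{-1}$ of Lemma \ref{l:match} are joined by a path in $\mathcal G$.
\end{lemma}

\begin{proof}
They are joined by a generic path with crossing matrix zero. Each crossing is a finger move, which pushes the image of $\sigma$ along an arc and through $\sigma'$. Motions within $\mathcal G$ can be exchanged with finger moves by carrying the arcs along.

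Both spines have codimension at least three, and $n\ge5$. So homotopic arcs are isotopic in the complement of the spines, and the arcs can be made disjoint from each other and from the earlier fingers. Thus the moves commute up to paths in $\mathcal G$. Each depends only on the orbit of the pair $(\sigma,\sigma')$ and on the field of normal $k$-planes along the arc which shapes the finger. The Grassmannian of $k$-planes in $\R^{n-1}$ has fundamental group $\Z/2$. So there are two classes of such fields, and they are distinguished by the sign of the crossing.

The crossing which undoes a move has the same pair $(\sigma,\sigma')$ and the opposite sign. Hence any two moves with the same pair and opposite signs cancel. Since the matrix is zero, all the moves cancel.
\end{proof}

\subsection*{End of the proof}
Let $g_t$ be the path of Lemma \ref{l:finger}. Let $\varphi_s$ be a gradient-like flow from $K'$ to $K$ which crosses $\partial H$ inward. For large $s$, every $\varphi_sg_t\varphi_s$ maps $H$ into $\Int H$. For $t=0,1$ this holds for all $s\ge0$, since $g(H)\subset\Int H$ and $g'(H')\subset\Int H'$. So the embeddings $g|H$ and $g'^{-1}|H$ are isotopic in $\Int H$.

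By isotopy extension there is a diffeomorphism $\theta$, supported in $\Int H$ and isotopic to the identity, with $\theta g'^{-1}=g$ on $H$. Discard the earlier meaning of $f$, and put $f=\theta g'^{-1}$. Then
$$f|H=g|H,\qquad f^{-1}|H'=g'|H'.$$
By Proposition \ref{p:2}, $\Lambda_+=\bigcap f^j(H)$ is an expanding attractor of dimension $k$, and $\Lambda_-=\bigcap f^{-j}(H')$ is a contracting repeller of dimension $l$. Since $M=H\cup H'$, every other point is wandering. This proves Theorem \ref{t:1}. \qed

\section{Proof of the Corollary}
\label{s:7}

Both $\Lambda_+$ and $\Lambda_-$ are basic sets, so $f$ satisfies Axiom A. We have $W^u(\Lambda_+)=\Lambda_+$ and $W^s(\Lambda_-)=\Lambda_-$, so there are no cycles. By the $\Omega$-Stability Theorem, $f$ is $\Omega$-stable.

The basin of $\Lambda_+$ is the increasing union of the domains $f^{-j}(H)$. The manifold $M$ is obtained from each of them by attaching handles of index greater than $k$. So the inclusion of each, and hence of their union, is $k$-connected. The same argument with $H'$ and $l$ applies to $\Lambda_-$. \qed

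\begin{thebibliography}{DLWY}

\bibitem[A]{A} J. W. Alexander, {\em A lemma on systems of knotted curves}, Proc. Nat. Acad. Sci. USA 9 (1923), 93--95.

\bibitem[DLWY]{DLWY} F. Ding, Y. Liu, S. Wang and J. Yao, {\em Extending $T^p$ automorphisms over $\R^{p+2}$ and realizing DE attractors}, Discrete Contin. Dyn. Syst. 32 (2012).

\bibitem[DPWY]{DPWY} F. Ding, J. Pan, S. Wang and J. Yao, {\em Only rational homology spheres admit $\Omega(f)$ to be union of DE attractors}, arXiv:0812.1260.

\bibitem[EM1]{EM1} Y. Eliashberg and N. Mishachev, {\em Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem[EM2]{EM2} Y. Eliashberg and N. Mishachev, {\em Wrinkled embeddings}, arXiv:1108.1265.

\bibitem[FJ]{FJ} F. T. Farrell and L. E. Jones, {\em New attractors in hyperbolic dynamics}, J. Differential Geom. 15 (1980), 107--133.

\bibitem[Gi]{Gi} J. C. Gibbons, {\em One-dimensional basic sets in the three-sphere}, Trans. Amer. Math. Soc. 164 (1972), 163--178.

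\bibitem[Gr]{Gr} M. Gromov, {\em Partial differential relations}, Springer, 1986.

\bibitem[JNW]{JNW} B. Jiang, Y. Ni and S. Wang, {\em 3-manifolds that admit knotted solenoids as attractors}, Trans. Amer. Math. Soc. 356 (2004), 4371--4382.

\bibitem[K]{K} A. Kosinski, {\em Differential manifolds}, Academic Press, 1993.

\bibitem[MY]{MY} J. Ma and B. Yu, {\em Genus two Smale--Williams solenoid attractors in 3-manifolds}, J. Knot Theory Ramifications 20 (2011), 909--926.

\bibitem[MZ]{MZ} V. Medvedev and E. Zhuzhoma, {\em On existence of expanding attractors with different dimensions}, arXiv:2405.14196.

\bibitem[P]{P} V. Po\'enaru, {\em On regular homotopy in codimension 1}, Ann. of Math. 83 (1966), 257--265.

\bibitem[Sh]{Sh} M. Shub, {\em Global stability of dynamical systems}, Springer, 1987.

\bibitem[S1]{S} S. Smale, {\em Differentiable dynamical systems}, Bull. Amer. Math. Soc. 73 (1967), 747--817.

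\bibitem[S2]{S2} S. Smale, {\em Stability and isotopy in discrete dynamical systems}, in Dynamical Systems (Salvador, 1971), Academic Press, 1973, 527--530.

\bibitem[WZ]{WZ} C. Wang and Y. Zhang, {\em Alternating Heegaard diagrams and Williams solenoid attractors in 3-manifolds}, arXiv:1502.00843.

\bibitem[W]{W} R. F. Williams, {\em Expanding attractors}, Publ. Math. IH\'ES 43 (1974), 169--203.

\end{thebibliography}

\end{document}
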